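\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newenvironment{proof}{\par\noindent{\em Proof.}}{\hfill$\Box$\par\medskip}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\T}{{\bf T}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cD}{{\cal D}}
\newcommand{\tp}{\widetilde p}

\title{A maximum principle for perturbations of selfadjoint operators with periodic classical flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sj\"ostrand determined all eigenvalues, in rectangles with sides $\sim 1$ and $\sim\eps$, of analytic perturbations of strength $\eps$ of a two-dimensional selfadjoint semiclassical operator with periodic flow, for $h^{1/2-\delta}<\eps<1/C$. We give a simpler proof of the full result, in which the operator is never brought to a normal form. A complex WKB construction produces the eigenvalues. They are justified by looking at the point where a weighted FBI transform is largest.
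\end{abstract}

\section{Introduction}\label{SecIn}

Melin and Sj\"ostrand \cite{MeSj} discovered that in dimension 2 a Bohr--Sommerfeld rule can account for the whole spectrum of a non-selfadjoint analytic operator in a region independent of $h$, without any integrability. Sj\"ostrand \cite[Theorem 4.1]{Sj} obtained a result of this kind for perturbations of size $\eps$ of a selfadjoint operator with periodic classical flow, uniformly for $h^{1/2-\delta}<\eps<1/C$. Hitrik and Sj\"ostrand \cite{HiSj} treated $h\ll\eps\le h^\delta$. Later works deal with Diophantine tori \cite{HiSjVu} and with dimension 1 \cite{Ro,DeLe}, but we know of no other proof of the theorem in \cite{Sj}. Our purpose is to give a simpler one.

The proof in \cite{Sj} starts by constructing a complex canonical transformation. This is glued into a global deformation of phase space and quantized by a Fourier integral operator with complex phase, acting into a Hilbert space attached to the deformation. A quantum Birkhoff normal form follows, and finally a Grushin problem of rank $\sim h^{-2}$, whose well-posedness is taken from \cite{HiSj}.

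We keep the canonical transformation, which we get from a single contraction, and replace the operator-theoretic reductions by the following observation. Let $\cT$ be one fixed FBI transform and $\Phi$ a weight. At a point where $e^{-\Phi/h}|\cT u|$ is maximal, an operator with principal symbol $p$ acts on $\cT u$ as multiplication by $p(x,\frac2i\partial_x\Phi)+\cO(h)$. Since only one point is involved, ellipticity of size $\eps\gg h$ is enough, and two weights can be glued by taking their minimum. This forces the maximum to lie very close to one torus. There we divide by a WKB solution and apply Parseval's formula. Apart from the action-angle theorem and elementary Fredholm theory, we quote only general properties of $\cT$, which involve neither the flow nor any deformed weight.

Several ideas are borrowed. Solving the eiconal equation as a Cauchy--Riemann equation without small divisors comes from \cite{MeSj,Sj}, and so does the role of an elliptic first order operator on the torus. The averaging step and the count of powers of $\eps$ are as in \cite{Sj}. The observation above is a pointwise counterpart of the quantization-multiplication formula (see \cite{SjDuke}), and testing an equation at a contact point is the basic device for viscosity solutions \cite{CrLi}.

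We now give the assumptions, which are those of \cite{Sj}. Let $M$ be $\R^2$ or a compact real-analytic surface.

If $M=\R^2$, let $m\ge1$ be an order function on $\R^4$, so that $m(X)\le C\langle X-Y\rangle^{N_0}m(Y)$. Then $P_\eps$ is the $h$-Weyl quantization of a symbol
\[
P(x,\xi,\eps;h)\sim\sum_{j\ge0}h^jp_{j,\eps}(x,\xi).
\]
The symbol is smooth in $\eps$, and the expansion holds, in the space of holomorphic functions that are $\cO(m(\Re(x,\xi)))$ in a tube around $\R^4$. We assume $|p_{0,\eps}|\ge m/C$ for $|(x,\xi)|\ge C$.

If $M$ is compact, it carries a positive analytic density, and in analytic charts $P_\eps=\sum_{|\beta|\le m}a_{\beta,\eps}(x;h)(hD_x)^\beta$. The coefficients are smooth in $\eps$, and have expansions in powers of $h$, in the space of bounded holomorphic functions on a complex neighborhood. The semiclassical principal symbol satisfies $|p_{0,\eps}|\ge\langle\xi\rangle^m/C$ for $|\xi|\ge C$.

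In both cases $P_0$ is formally selfadjoint. Let $\cD$ be the Sobolev space associated with $m$. For small $z,\eps,h$, the operator $P_\eps-z:\cD\to L^2(M)$ is Fredholm by ellipticity at infinity. Its index is $0$, since $P_0-z$ is invertible for non-real $z$.

Write $p_\eps=p_{0,\eps}=p+i\eps q+\cO(\eps^2)$. We assume that $p^{-1}(0)\cap T^*M$ is connected and that, for small real $E$,
\begin{equation}\label{per}
\text{the $H_p$-flow on $p^{-1}(E)\cap T^*M$ has a period $T(E)>0$, analytic in $E$.}
\end{equation}
Put
\[
\langle q\rangle=\frac1{T(p)}\int_0^{T(p)}q\circ\exp(tH_p)\,dt,
\]
and assume that $\Im\langle q\rangle$ is an analytic function of $p$ and $\Re\langle q\rangle$. Let $F_0\in\R$ be such that
\[
\Lambda=\{\rho\in T^*M;\ p(\rho)=0,\ \Re\langle q\rangle(\rho)=F_0\}
\]
is non-empty and connected, $dp$ and $d\Re\langle q\rangle$ are independent on $\Lambda$, and $T(0)$ is the minimal period of the trajectories in $\Lambda$. Subtracting $i\eps F_0$ from $P_\eps$, we take $F_0=0$.

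Since $\{p,\Re\langle q\rangle\}=0$, the set $\Lambda$ is a Lagrangian torus. Choose a basis of cycles $\gamma_1,\gamma_2$ on it, with $\gamma_1$ a closed $H_p$-trajectory, and put $S_j=\int_{\gamma_j}\xi\,dx$. Fix $\alpha\in\Z^2$ and let
\begin{equation}\label{lattice}
\eta^k=h\Bigl(k-\frac S{2\pi h}-\frac\alpha4\Bigr),\quad k\in\Z^2.
\end{equation}
We show in Theorem \ref{ThMain} that for $h^{1/2-\delta}<\eps<1/C$ the eigenvalues in
\begin{equation}\label{rect}
|\Re z|<1/C,\quad|\Im z|<\eps/C
\end{equation}
are simple and given by expansions $\sum h^n\tp_n(\eta^k,\eps)$, one for each $k$. The choice of $\alpha$ only affects the $\tp_n$ with $n\ge1$. Taking for $\alpha$ the Maslov index used in \cite{Sj} gives the statement made there, with the same bounds on the coefficients.

The paper is organized as follows.
\smallskip

\noindent In Section \ref{SecGe} we solve the eiconal equation near $\Lambda$.
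\smallskip

\noindent In Section \ref{SecFo} we derive a pointwise expansion of $\cT P_\eps u$ and construct the formal eigenvalues.
\smallskip

\noindent In Section \ref{SecMa} we prove the maximum principle and the theorem.
\smallskip

``Fixed'' means independent of $\eps$ and $h$. Estimates on holomorphic functions hold in fixed complex domains, so they can be differentiated after a slight shrinking. For multivalued functions they refer to a bounded number of sheets. We write $\T^2=(\R/2\pi\Z)^2$, and $\xi_\Phi=\frac2i\partial_x\Phi$ for a real function $\Phi$.

\section{Geometric constructions}\label{SecGe}

Choose $E_0>0$ so small that $X=\{|p|\le2E_0\}\subset T^*M$ is compact and \eqref{per} holds near $X$. Put $K=\{|p|\le E_0\}$.

The action-angle theorem \cite{Ar} gives a real-analytic canonical transformation $\kappa_0(y,\eta)$ from a neighborhood of $\eta=0$ in $T^*\T^2$ onto a neighborhood of $\Lambda$. It takes the standard cycles of the zero section to $\gamma_1,\gamma_2$, and makes $p$ and $\langle q\rangle$ functions of $\eta$. Let $I$ be the $\eta$-component of $\kappa_0^{-1}$. The vector $T(p)\partial_\eta p$ is continuous with values in $2\pi\Z^2$, hence equal to $(2\pi,0)$. Thus
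\begin{equation}\label{nondeg}
p=p(\eta_1),\quad p'(0)\ne0,\quad\partial_{\eta_2}\Re\langle q\rangle(0)\ne0.
\end{equation}
The analytic function $G_0=T(p)^{-1}\int_0^{T(p)}t\,q\circ\exp(tH_p)\,dt$ satisfies $H_pG_0=q-\langle q\rangle$ near $X$. By Taylor's formula,
\[
\widehat p_\eps:=p_\eps\circ\exp(i\eps H_{G_0})\circ\kappa_0=g(\eta)+\eps^2b(y,\eta),\qquad g=p(\eta_1)+i\eps\langle q\rangle(\eta),
\]
with $b=\cO(1)$ holomorphic near $\T^2\times\{0\}$. Write $g'(\eta)=(a_1,\eps a_2)$. For small $\eps$ and small complex $\eta$, \eqref{nondeg} shows that $a_1,a_2$ are uniformly independent over $\R$, so
\begin{equation}\label{div}
|g'(\eta)\cdot s|\ge(|s_1|+\eps|s_2|)/C,\quad s\in\R^2.
\end{equation}

We look for a periodic $\psi(y,\eta)$ making $\widehat p_\eps(y,\eta+\psi'_y)$ independent of $y$. Since $p$ does not depend on $\eta_2$,
\begin{equation}\label{taylor}
\widehat p_\eps(y,\eta_1+\eps^2\zeta_1,\eta_2+\eps\zeta_2)=g(\eta)+\eps^2\bigl(a\cdot\zeta+b(y,\eta)+{\cal N}(y,\eta,\zeta)\bigr),
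\end{equation}
where ${\cal N}$ is holomorphic and $\cO(\eps)$ for $\zeta$ in any fixed bounded set. For a small fixed $\sigma>0$, let ${\cal A}$ be the Banach algebra of holomorphic functions $f=\sum_{l\in\Z^2}f_l(\eta)e^{il\cdot y}$ with norm $\sum_le^{\sigma|l|}\sup_{|\eta|<\sigma}|f_l|$. To $f\in{\cal A}$ we associate
\[
\psi=\eps^2\sum_{l\ne0}\frac{f_l(\eta)}{ig'(\eta)\cdot l}\,e^{il\cdot y},\qquad{\cal M}f=(\eps^{-2}\partial_{y_1}\psi,\ \eps^{-1}\partial_{y_2}\psi).
\]
Then $a\cdot{\cal M}f=f-f_0$, and ${\cal M}=\cO(1):{\cal A}\to{\cal A}^2$ by \eqref{div}. Expanding ${\cal N}$ in powers of $\zeta$, we see that $f\mapsto{\cal N}(\cdot,{\cal M}f)$ has size and Lipschitz constant $\cO(\eps)$ on the ball $\|f+b\|_{\cal A}\le1$. For small $\eps$, the equation
\[
f=-b-{\cal N}(\cdot,{\cal M}f)
\]
therefore has a solution in that ball. Then $\psi=\cO(\eps)$, and \eqref{taylor} gives
\[
\widehat p_\eps(y,\eta+\psi'_y)=g(\eta)-\eps^2f_0(\eta)=:\tp_0(\eta,\eps).
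\]
Let $\kappa_1$ be the canonical transformation $(y+\psi'_\eta,\eta)\mapsto(y,\eta+\psi'_y)$.

We next pass to FBI coordinates, where the tori have no caustics. Let $\widetilde M$ be $\C^2$, or a small complex neighborhood of $M$ in the compact case. Give $M$ the Euclidean metric, or a large multiple of an analytic metric. The phase $\frac i2\operatorname{dist}(x,y)^2$, extended holomorphically, generates a canonical transformation $\kappa_\cT$; on $\R^2$ it is $(y,\eta)\mapsto(y-i\eta,\eta)$. It maps a real neighborhood of $X$ onto a graph $\xi=\xi_{\Phi_0}(x)$ over an open subset of $\widetilde M$, with $\Phi_0$ analytic and strictly plurisubharmonic \cite{SjAst,GLS,HiSj2}. We use this to regard $X,K,\Lambda$ as subsets of $\widetilde M$, and we write $p_\eps(x,\xi)$ for $p_\eps\circ\kappa_\cT^{-1}$. The symplectic form becomes $\frac2i\bar\partial\partial\Phi_0$, which vanishes on no complex line. Hence the Lagrangian tori $I={\rm const}$ are totally real.

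Consider
\[
\kappa=\kappa_\cT\circ\exp(i\eps H_{G_0})\circ\kappa_0\circ\kappa_1:\ (\theta,\eta)\mapsto(x,\xi),
\]
an $\cO(\eps)$ perturbation of $\kappa_\cT\circ\kappa_0$. Since $\Lambda$ is totally real, $(\theta,\eta)\mapsto(x,\eta)$ is biholomorphic in a fixed neighborhood of $\T^2\times\{0\}$. The factors of $\kappa$ other than $\kappa_0$ are exact, so the closed form $\xi\,dx-\eta\,d\theta$ has the periods $S_1,S_2$. Put
\[
\phi(x,\eta)=\theta\cdot\eta+\int(\xi\,dx-\eta\,d\theta),\quad\text{so that}\quad\phi'_x=\xi,\quad\phi'_\eta=\theta.
\]
Define $\phi^0$ in the same way from $\kappa_\cT\circ\kappa_0$, with the same constant of integration.

For real $\eta$, the differential of $\Phi_0(x)+\Im\phi^0(x,\eta)$ is
\[
\Im\bigl((\xi-\xi_{\Phi_0}(x))\,dx\bigr)+\Im\theta\,d\eta.
\]
It vanishes on the manifold $\eta=I(x)$, and we choose the constant so that the function vanishes there too. For fixed $\eta$ this function is strictly plurisubharmonic, and its Hessian vanishes on each tangent plane $L$ of the torus $I=\eta$. So the Hessian is positive definite on the complementary plane $iL$.

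Finally, $\partial_\eta\tp_0=g'+\cO(\eps^2)$, and \eqref{div} applies to $g'$. We have proved:

\begin{prop}\label{PrGe}
In a fixed neighborhood of $\Lambda\times\{0\}$ in $\widetilde M\times\C^2$, the holomorphic function $\phi$ increases by $2\pi\eta_j+S_j$ along $\gamma_j$ and satisfies
\begin{equation}\label{eic}
p_\eps(x,\phi'_x(x,\eta))=\tp_0(\eta,\eps)=p(\eta_1)+i\eps\langle q\rangle(\eta)+\cO(\eps^2).
\end{equation}
The map $x\mapsto\theta=\phi'_\eta(x,\eta)$ is biholomorphic onto a complex neighborhood of $\T^2$, and $\omega=\partial_\eta\tp_0$ satisfies
\begin{equation}\label{omega}
|\omega(\eta)\cdot s|\ge\eps|s|/C,\quad s\in\R^2.
\end{equation}
Moreover $\phi=\phi^0+\cO(\eps)$, and for real $\eta$,
\begin{equation}\label{pos}
\Phi_0(x)+\Im\phi^0(x,\eta)\asymp|I(x)-\eta|^2.
\end{equation}
\end{prop}

\section{Formal eigenvalues by the WKB method}\label{SecFo}

Write $P=P_\eps$, and $\|u\|$ for the norm in $L^2(M)$. Let $\cT u$ be the holomorphic extension to $\widetilde M$ of $h^{-1/2}e^{h\Delta/2}u$. On $\R^2$ this is the Bargmann transform. In the compact case it is, up to exponentially small errors, an FBI transform with the phase used above and an elliptic classical analytic amplitude \cite{GLS}. We use three standard properties, valid uniformly in a neighborhood of $X$ and in the charts of a fixed finite atlas. See \cite[Chapters 4 and 7]{SjAst}, \cite{HiSj2} and \cite[Chapter 13]{Zw}; the appendix of \cite{HiSj} reviews the case of manifolds.
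\smallskip

\noindent{\bf 1) Boundedness and ellipticity.} For small $z,\eps,h$ and $u\in\cD$,
\begin{equation}\label{ell}
e^{-\Phi_0/h}|\cT u|\le Ch^{-1}\|u\|,\qquad\|u\|\le C\|(P-z)u\|+C\sup_Ke^{-\Phi_0/h}|\cT u|.
\end{equation}
The first bound is Cauchy--Schwarz. The second is the usual elliptic estimate: if $\chi\in C_0^\infty(K)$ equals $1$ near $p^{-1}(0)$, the pseudodifferential operator $\cT^*\chi\cT$ is elliptic wherever $P-z$ is not. Here the adjoint refers to $L^2(e^{-2\Phi_0/h}L(dx))$, with $L(dx)$ the volume element.
\smallskip

\noindent{\bf 2) Egorov's theorem.} The transform $\cT$ intertwines $P$ with a pseudodifferential operator $Q$ in the complex domain. In each chart its symbol $Q(x,\xi;h)\sim p_\eps+hQ_1+\cdots$ is holomorphic in a fixed neighborhood of the graph of $\xi_{\Phi_0}$. Explicitly, for every large $R$ and every $\varrho>0$ small enough depending on $R$, there is $c>0$ such that
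\begin{multline}\label{egorov}
\cT Pu(x)=\Bigl(\frac R{\pi h}\Bigr)^2\int_{|t|<\varrho}e^{-(R|t|^2+it\cdot\zeta)/h}\,Q(x,\zeta-iR\bar t;h)\,\cT u(x+t)\,L(dt)\\
+\cO(e^{(\Phi_0(x)-c)/h})\|u\|
\end{multline}
whenever $|\zeta-\xi_{\Phi_0}(x)|\le\varrho$. For $\zeta=\xi_{\Phi_0}(x)$ this is the realization of $Q$ along the standard good contour. Stokes' formula allows us to move $\zeta$, since on $|t|=\varrho$ the integrand has the size of the remainder.
\smallskip

\noindent{\bf 3) Microlocal surjectivity.} Fix an open set $W\subset X$, a function $\chi\in C_0^\infty(W)$ and $c>0$. Let $U$ be holomorphic in $W$, with $|U|\le e^{\Phi_0/h}$ in $W$ and $|U|\le e^{(\Phi_0-c)/h}$ in a fixed neighborhood of $\supp d\chi$. Then there is $u\in\cD$ such that, with a fixed $c'>0$,
\begin{equation}\label{surj}
\|u\|+\|Pu\|=\cO(1),\qquad\cT u=\chi U+\cO(e^{(\Phi_0-c')/h}).
\end{equation}
One takes $u=\cT^*(\chi{\cal B}U)$, where ${\cal B}$ is the parametrix of the elliptic analytic pseudodifferential operator $\cT\cT^*$. The parametrix is unique, so its local realizations agree up to exponentially small errors and can be patched. On $\R^2$, ${\cal B}$ is a constant.
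\smallskip

For a holomorphic phase $\varphi$, the formal expansion of $e^{-i\varphi/h}Q(e^{i\varphi/h}w)$ is
\begin{equation}\label{formal}
\sum_\beta\frac{\partial_\xi^\beta Q(x,\varphi'(x);h)}{\beta!}\bigl(hD_y+\varphi'(y)-\varphi'(x)\bigr)^\beta w(y)\Big|_{y=x}=\sum_{j\ge0}h^jL_j[\varphi]w(x).
\end{equation}
The term of index $\beta$ contributes only to $j\ge|\beta|/2$. Each $L_j[\varphi]$ is a differential operator of order $\le j$ and, like $Q$, is independent of the chart. Its coefficients are holomorphic in $(x,\varphi')$ and polynomial in the higher derivatives of $\varphi$. In particular,
\[
L_0[\varphi]=p_\eps(x,\varphi'),\qquad L_1[\varphi]=\partial_\xi p_\eps(x,\varphi')\cdot D_x+\text{a function}.
\]
The expansion is valid at a given point as soon as $w$ has Gaussian growth around it:

\begin{lemma}\label{LePt}
For every large $B$ there is $c>0$ with the following property. Let $x\in X$, $u\in\cD$, $A>0$, let $\varphi$ be holomorphic with $|\varphi'|\le B$ in the ball $|y-x|<1/B$, and put $w=e^{-i\varphi/h}\cT u$. Assume that $|w(y)|\le Ae^{B|y-x|^2/h}$ in the ball, and that
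\[
|\varphi'(x)-\xi_{\Phi_0}(x)|\le c,\quad\Phi_0(x)+\Im\varphi(x)\le c,\quad\|u\|\le Ae^{c/h}.
\]
Then for every $J$,
\[
e^{-i\varphi(x)/h}\cT Pu(x)=\sum_{j\le J}h^jL_j[\varphi]w(x)+\cO_{B,J}(h^{(J+1)/2})A.
\]
\end{lemma}

\begin{proof}
Let $\zeta=\varphi'(x)$ and $V(t)=e^{i(\varphi(x+t)-\varphi(x)-t\cdot\zeta)/h}w(x+t)$. Choose $R$ and $\varrho$, depending only on $B$, so that $|V(t)|\le Ae^{(R-1)|t|^2/h}$ for $|t|<\varrho$. If $c$ is small, \eqref{egorov} gives
\[
e^{-i\varphi(x)/h}\cT Pu(x)=\Bigl(\frac R{\pi h}\Bigr)^2\int_{|t|<\varrho}e^{-R|t|^2/h}Q(x,\zeta-iR\bar t;h)V(t)\,L(dt)+\cO(h^\infty)A.
\]
Expand $Q$ in powers of $\bar t$ up to order $2J+1$. The remainder contributes $\cO(h^{J+1})A$. By rotation invariance in each $t_j$, the monomial $(-iR\bar t)^\beta$ sees only the coefficient of $t^\beta$ in $V$, and it contributes $(1+\cO(h^\infty))(hD)^\beta V(0)$. We obtain the terms of \eqref{formal} with $|\beta|\le2J+1$. Cauchy's inequalities on a ball of radius $h^{1/2}$ give $\partial^\beta w(x)=\cO(h^{-|\beta|/2})A$. Hence a term carrying $h^j$ is $\cO(h^{j/2})A$, and those with $j>J$ may be dropped.
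\end{proof}

We now seek a formal phase $\varphi=\phi+\sum_{n\ge1}h^n\phi_n(x,\eta)$ such that
\[
\sum_jh^jL_j[\varphi]1=\sum_nh^n\tp_n(\eta,\eps).
\]
With $\theta=\phi'_\eta$, we require $\phi_1-\alpha\cdot\theta/4$ and $\phi_2,\phi_3,\dots$ to be single-valued. Differentiating \eqref{eic} in $\eta$ shows that $\partial_\xi p_\eps(x,\phi'_x)\cdot\partial_x=\omega\cdot\partial_\theta$. The equation at order $h^n$, $n\ge1$, is therefore
\begin{equation}\label{transport}
\omega(\eta)\cdot\partial_\theta\phi_n+F_n=\tp_n.
\end{equation}
Here $F_n$ is single-valued and is a finite sum of terms
\[
\cO(1)\,\partial_x^{\beta_1}\phi_{n_1}\cdots\partial_x^{\beta_l}\phi_{n_l},\qquad j+n_1+\dots+n_l=n,\quad j\ge1\text{ or }l\ge2.
\]
If $\phi_\nu=\cO(\eps^{1-2\nu})$ for $1\le\nu<n$, such a term is $\cO(\eps^{l+2j-2n})=\cO(\eps^{2-2n})$. Let $\tp_n$ be the mean of $F_n$ over $\theta\in\T^2$, plus $\omega\cdot\alpha/4$ when $n=1$. Solving \eqref{transport} by Fourier series and using \eqref{omega}, we get by induction
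\begin{equation}\label{bounds}
\tp_n=\cO(\eps^{2-2n}),\quad\phi_n=\cO(\eps^{1-2n}),\qquad n\ge1.
\end{equation}
Each step shrinks the domain by as little as we please, so \eqref{bounds} holds in one fixed domain for all $n$.

Truncate both series at $n=J$. Then $\sum_{j\le J}h^jL_j[\varphi]1$ is a bounded holomorphic function of the complex variable $h$ for $|h|\le\eps^2/C_J$. It thus differs from its Taylor polynomial $\sum_{n\le J}h^n\tp_n$ by $\cO((h/\eps^2)^{J+1})$. Since $h/\eps^2<h^{2\delta}$ when $\eps>h^{1/2-\delta}$, we arrive at the formal result.

\begin{theo}\label{ThFo}
Let $\eps>h^{1/2-\delta}$, $J\ge1$, $N=2\delta J$, and
\[
\varphi(x,\eta)=\phi+\sum_{n=1}^Jh^n\phi_n,\qquad z(\eta)=\sum_{n=0}^Jh^n\tp_n(\eta,\eps).
\]
For small $h$ we have $\varphi=\phi+\cO(h/\eps)$, $z(\eta)=\tp_0+\cO(h)$, and
\begin{equation}\label{wkb}
\sum_{j\le J}h^jL_j[\varphi]1=z(\eta)+\cO(h^N).
\end{equation}
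The phase $\varphi$ increases by $2\pi\eta_j+S_j+\pi h\alpha_j/2$ along $\gamma_j$. Hence $\Im\varphi$ is single-valued for real $\eta$, and $e^{i\varphi/h}$ is single-valued for $\eta=\eta^k$.
\end{theo}

\section{Justification via a maximum principle}\label{SecMa}

We may assume $\delta\le1/4$, so that $N\le J/2$, and we take $J$ so large that $N\ge3$. Note that $h/\eps=o(\eps)$ and $e^{-\eps/h}=\cO(h^\infty)$. For small $h$, the estimate $\varphi=\phi^0+\cO(\eps)$ holds with a constant independent of $J$ and $\delta$. As a result, the neighborhoods, the constants in exponents and the upper bound on $\eps$ chosen below are independent of $J$ and $\delta$. The other constants, and the upper bound on $h$, may depend on them. By \eqref{wkb},
\begin{equation}\label{eich}
p_\eps(x,\varphi'_x(x,\eta))=z(\eta)+\cO(h)=\tp_0(\eta,\eps)+\cO(h).
\end{equation}

Fix a small $r>0$ and put $W_j=\{|I|\le jr\}\subset K$ for $j=1,2,3$. The map $\eta\mapsto(\Re z(\eta),\eps^{-1}\Im z(\eta))$ is $\cO(\eps)$-close in $C^1$ to $(p(\eta_1),\Re\langle q\rangle(\eta))$, which is a local diffeomorphism fixing $0$. Hence
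\begin{equation}\label{bilip}
|z(\eta)-z(\eta')|\ge\eps|\eta-\eta'|/C\quad\text{for real }\eta,\eta'\text{ with }|\eta|,|\eta'|\le4r.
\end{equation}
Also, for small $\eps$, the image under $z$ of any fixed real ball around $0$ contains a rectangle \eqref{rect}.

\medskip\noindent{\it The weight.}
By \eqref{pos}, if $r$ and then $\eps$ are small, $\Im\varphi(x,\eta)$ is uniformly strictly convex in the real variable $\eta$, for $|\eta|\le4r$ and $x\in W_3$. Put
\[
\Phi_2(x)=\max_{|\eta|\le4r}\bigl(-\Im\varphi(x,\eta)\bigr),\quad x\in W_3.
\]
With $\phi^0$ in place of $\varphi$ this would be $\Phi_0$, the maximum being at $\eta=I(x)$. By the implicit function theorem, the maximum is attained at a single point $\eta(x)=I(x)+\cO(\eps)$, and $\Phi_2=\Phi_0+\cO(\eps)$ in $C^2$. Fix $C_0$ with $|\Im(\varphi-\phi^0)|\le C_0\eps$ for these $x,\eta$, so that $|\Phi_2-\Phi_0|\le C_0\eps$. As $\eta(x)$ is a critical point, $\xi_{\Phi_2}(x)=\varphi'_x(x,\eta(x))$, and \eqref{eich} gives
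\begin{equation}\label{inner}
p_\eps(x,\xi_{\Phi_2}(x))=z(\eta(x))+\cO(h).
\end{equation}

Take cutoffs with values in $[0,1]$: $\chi_0\in C_0^\infty(]-2E_0,2E_0[)$ equal to $1$ near $[-E_0,E_0]$, and $\chi_1\in C_0^\infty(\{|\eta|<2r\})$ equal to $1$ for $|\eta|\le r$. Fix $\lambda>C_0+\sup_X|G_0|$ and define on $X$
\[
\Phi_1=\Phi_0+\eps G,\qquad G=\chi_0(p)\bigl(\Re G_0-\lambda+2\lambda\chi_1(I)\bigr)+3\lambda(1-\chi_0(p)).
\]
The real flow is given by $\dot x=\partial_\xi p(x,\xi_{\Phi_0}(x))$, so on $K$ we have $2\Re(\partial_\xi p\cdot\partial_xG)=H_pG=\Re(q-\langle q\rangle)$. Taylor's formula now gives
\[
p_\eps(x,\xi_{\Phi_1})=p+\cO(\eps)\ \text{ on }X,\qquad\Im p_\eps(x,\xi_{\Phi_1})=\eps\Re\langle q\rangle+\cO(\eps^2)\ \text{ on }K.
\]
The functions $p$ and $\Re\langle q\rangle$ vanish together only on $\Lambda$. So if $\eps$ and $|\Re z|+|\Im z|/\eps$ are small,
\begin{equation}\label{outer}
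|p_\eps(x,\xi_{\Phi_1}(x))-z|\ge\eps/C,\quad x\in X\setminus W_1.
\end{equation}

By the choice of $\lambda$, we have $\Phi_2<\Phi_1$ on $W_1$ and $\Phi_1<\Phi_2$ on $W_3\setminus W_2$. Let $\Phi=\min(\Phi_1,\Phi_2)$ on $W_3$ and $\Phi=\Phi_1$ on the rest of $X$. This weight is continuous and equals $\Phi_0+\cO(\eps)$. Moreover $\Phi\le\Phi_0+2\lambda\eps$ on $K$, and $\Phi=\Phi_0+3\lambda\eps$ outside $\supp\chi_0(p)$. We equip $L^2(M)$ with the norm
\[
\|u\|_*=\max\Bigl(\sup_Xe^{-\Phi/h}|\cT u|,\ e^{-3\lambda\eps/h}\|u\|\Bigr).
\]

\medskip\noindent{\it The maximum principle.}
Let $|\eta^k|\le r_0$, where $r_0\le r/2$ is small and fixed. Write $\varphi_k=\varphi(\cdot,\eta^k)$, $z_k=z(\eta^k)$, $\omega_k=\omega(\eta^k)$, and introduce the parallelogram
\[
\Omega_k=\{z_k+h\omega_k\cdot s;\ s\in[-2/3,2/3]^2\}.
\]
We take $r_0$ so small that \eqref{ell} and \eqref{outer} hold for $z\in\Omega_k$. From now on the coordinates on $W_3$ are $\theta=\varphi'_\eta(x,\eta^k)$. Since $\Im\theta$ is the gradient at $\eta^k$ of the convex function $\Im\varphi(x,\cdot)$,
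\begin{equation}\label{contact}
|\Im\theta|\asymp|\eta(x)-\eta^k|,\qquad0\le\Phi_2+\Im\varphi_k\le C|\Im\theta|^2.
\end{equation}
In particular, a fixed strip around the torus $\T^2=\{\Im\theta=0\}$ lies in $W_1$. For $u\in\cD$, let $w=e^{-i\varphi_k/h}\cT u$, a single-valued holomorphic function of $\theta$. By \eqref{contact} and Cauchy's inequalities,
\begin{equation}\label{cauchy}
|w|\le e^{C|\Im\theta|^2/h}\|u\|_*,\quad\text{and}\quad|\partial_\theta^\beta w|\le C_\beta h^{-|\beta|/2}\|u\|_*\ \text{ if }|\Im\theta|\le h^{1/2}.
\end{equation}
Let $\|\cdot\|_{\T}$ denote the $L^2$ norm on $\T^2$ for the normalized measure.

\begin{prop}\label{PrMax}
For $z\in\Omega_k$ and $u\in\cD$,
\[
\|u\|_*\le h^{-2}\|(P-z)u\|_*+Ch^{-1/2}\|w\|_{\T}.
\]
\end{prop}

\begin{proof}
We may assume $\|u\|_*=1$ and $\|(P-z)u\|_*\le h^2$. By \eqref{ell},
\[
e^{-3\lambda\eps/h}\|u\|\le Ch^2+Ce^{-\lambda\eps/h}=\cO(h^2),
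\]
and then $e^{-\Phi/h}|\cT u|=\cO(h)$ outside $\supp\chi_0(p)$. So $e^{-\Phi/h}|\cT u|$ attains the value $1$ at some $x\in\supp\chi_0(p)$.

Let $j=1$ if $\Phi(x)=\Phi_1(x)$, in which case $x\notin W_1$. Otherwise let $j=2$, in which case $x\in W_2$. Then $|\cT u|\le e^{\Phi_j/h}$ in a fixed ball around $x$, with equality at $x$. Let $\ell$ be a holomorphic affine function such that $-\Im\ell$ is the first order Taylor polynomial of $\Phi_j$ at $x$; thus $\ell'=\xi_{\Phi_j}(x)$. The function $v=e^{-i\ell/h}\cT u$ satisfies $|v(y)|\le e^{B|y-x|^2/h}$ with $B$ fixed, and $|v(x)|=1$. Being holomorphic, it must have $v'(x)=0$. For small $\eps$, Lemma \ref{LePt} applies with the phase $\ell$ and $A=1$. Keeping the terms $L_0$ and $L_1$, we get
\[
p_\eps(x,\xi_{\Phi_j}(x))-z=\cO(h).
\]
Since $h=o(\eps)$, \eqref{outer} excludes $j=1$. By \eqref{inner}, $z(\eta(x))-z_k=\cO(h)$. Then \eqref{bilip} and \eqref{contact} give
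\[
|\Im\theta(x)|=\cO(h/\eps)=o(h^{1/2}),\qquad|w(x)|\ge1.
\]
By \eqref{cauchy}, $|w|\ge1/2$ on a disc of radius $h^{1/2}/C$ in $\T^2$. Hence $\|w\|_{\T}\ge h^{1/2}/C$.
\end{proof}

\noindent{\it The equation on the torus.}
On $\T^2$ we have $-\Im\varphi_k=\Phi$ and $\varphi_k'=\xi_{\Phi_2}$. By \eqref{cauchy}, Lemma \ref{LePt} applies there with the phase $\varphi_k$ and $A=\|u\|_*$. Differentiating \eqref{eich} in $\eta$ gives $\partial_\xi p_\eps(x,\varphi_k')\cdot\partial_x=(\omega_k+\cO(h))\cdot\partial_\theta$. Together with \eqref{wkb}, this shows that on $\T^2$
\begin{equation}\label{torus}
e^{-i\varphi_k/h}\cT(P-z)u=(z_k-z+h\omega_k\cdot D_\theta)w+{\cal R},
\end{equation}
where
\[
{\cal R}=\sum_{1\le|\beta|\le J}\cO(h^{\max(2,|\beta|)})D_\theta^\beta w+\cO(h^N)\|u\|_*.
\]
Split the Fourier series of $w$ at the frequency $\nu=h^{-(1+\delta)/2}$. By \eqref{cauchy}, the high frequency part is $\cO(h^\infty)\|u\|_*$ in every Sobolev norm. The low frequency part contributes at most $Ch^2\nu\|D_\theta w\|_{\T}$ to $\|{\cal R}\|_{\T}$, and $h\nu\le\eps h^{\delta/2}$. Thus
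\begin{equation}\label{rest}
\|{\cal R}\|_{\T}\le Ch^{\delta/2}\,\eps h\|D_\theta w\|_{\T}+Ch^N\|u\|_*.
\end{equation}
The main term in \eqref{torus} is controlled by \eqref{omega}:
\begin{equation}\label{mult}
|z_k-z+h\omega_k\cdot l|\ge\eps h|l|/C,\quad z\in\Omega_k,\ l\in\Z^2.
\end{equation}

\medskip\noindent{\it A quasimode.}
By \eqref{pos}, we have on $W_3$
\[
|e^{i\varphi_k/h}|\le\exp\bigl((\Phi_0+C_0\eps-|I-\eta^k|^2/C)/h\bigr).
\]
Apply \eqref{surj} to $U=e^{(i\varphi_k-C_0\eps)/h}$ and $\chi=\chi_1(I)$, and multiply by $e^{C_0\eps/h}$. For small $\eps$ we get $u_k\in\cD$ and a fixed $c>0$ with
\[
\|u_k\|+\|Pu_k\|=\cO(e^{C_0\eps/h}),\qquad\cT u_k=\chi_1(I)e^{i\varphi_k/h}+\cO(e^{(\Phi_0-c)/h}).
\]
If $r_0$ and $\eps$ are small, $w_k=e^{-i\varphi_k/h}\cT u_k$ is $1+\cO(h^\infty)$ in a fixed neighborhood of $\Lambda$ containing $\T^2$. This fixes a constant $B$ in Lemma \ref{LePt}. Choose $r_1>0$ small, and then $r_0\le r_1/2$ and $\eps\ll r_1^2$. The lemma applies with $A=2$ at all points with $|I|\le2r_1$, and there \eqref{wkb} gives
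\[
|\cT(P-z_k)u_k|\le Ch^N|e^{i\varphi_k/h}|\le Ch^Ne^{\Phi/h}.
\]
Outside $\{|I|\le r_1\}$ we have $\cT u_k=\cO(e^{(\Phi_0-c')/h})$ with a fixed $c'>0$. By \eqref{egorov} with $\zeta=\xi_{\Phi_0}(x)$ and a small $\varrho$, a bound of the same kind holds for $\cT Pu_k$ outside $\{|I|\le2r_1\}$. Since $\Phi=\Phi_0+\cO(\eps)$ and $C_0<\lambda$, we conclude for small $\eps$ that
\begin{equation}\label{quasi}
\|u_k\|_*=\cO(1),\qquad\|(P-z_k)u_k\|_*=\cO(h^N).
\end{equation}

\medskip\noindent{\it One eigenvalue in each parallelogram.}
Let $R_+u$ be the mean of $w$ over $\T^2$. Multiplying $u_k$ by a constant $1+\cO(h^\infty)$, we arrange that $R_+u_k=1$. For $z\in\Omega_k$ consider
\[
{\cal P}(z):\cD\times\C\to L^2(M)\times\C,\qquad(u,\mu)\mapsto\bigl((P-z)u+\mu u_k,\ R_+u\bigr).
\]
Suppose ${\cal P}(z)(u,\mu)=(v,0)$. By \eqref{torus},
\[
\|(z_k-z+h\omega_k\cdot D_\theta)w+\mu\|_{\T}\le\|v\|_*+\|{\cal R}\|_{\T}+\cO(h^\infty)|\mu|.
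\]
As $w$ has mean zero, Parseval's formula and \eqref{mult} bound the left side from below by $(\eps h\|D_\theta w\|_{\T}+|\mu|)/C$. Using \eqref{rest} and $\|w\|_{\T}\le\|D_\theta w\|_{\T}$, we get
\[
\eps h\|w\|_{\T}+|\mu|\le C\|v\|_*+Ch^N\|u\|_*.
\]
Since $\eps\ge h^{1/2}$, Proposition \ref{PrMax} now gives $\|u\|_*\le Ch^{-2}(\|v\|_*+h^N\|u\|_*)$. As $N\ge3$, it follows that
\begin{equation}\label{apriori}
h^2\|u\|_*+|\mu|\le C\|v\|_*.
\end{equation}
So ${\cal P}(z)$ is injective, and it is bijective because its index is $0$. Write
\[
{\cal P}(z)^{-1}=\begin{pmatrix}E&E_+\\E_-&E_{-+}\end{pmatrix},
\]
with entries holomorphic near $\Omega_k$. By the Schur complement formula, $P-z$ is invertible exactly when the scalar $E_{-+}(z)$ is non-zero, and then
\begin{equation}\label{schur}
(P-z)^{-1}=E-E_+E_{-+}^{-1}E_-.
\end{equation}
Since ${\cal P}(z)(u_k,z-z_k)=((P-z_k)u_k,1)$, \eqref{quasi} and \eqref{apriori} give
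\[
E_{-+}(z)=z-z_k+\cO(h^N).
\]
On $\partial\Omega_k$ we have $|z-z_k|\ge\eps h/C$. By Rouch\'e's theorem, $E_{-+}$ has exactly one zero $\widehat z_k$ in $\Omega_k$. This zero is simple, and $\widehat z_k=z_k+\cO(h^N)$. The residue of \eqref{schur} at $\widehat z_k$ has rank one. Thus the spectrum of $P$ in $\Omega_k$ consists of the algebraically simple eigenvalue $\widehat z_k$. By \eqref{bilip}, different $k$ give different eigenvalues.

If $C$ is large, every $z$ in the rectangle \eqref{rect} equals $z(\eta)$ for some real $\eta$ with $|\eta|\le r_0/2$. Choose $k$ with $\eta-\eta^k\in[-h/2,h/2]^2$. Then $z=z_k+\omega_k\cdot(\eta-\eta^k)+\cO(h^2)$. By \eqref{omega}, the last term equals $h\omega_k\cdot s$ with $s$ real and $\cO(h/\eps)$. Hence $z\in\Omega_k$, so the parallelograms cover the rectangle.

Finally, define $\widehat z_k$ and the threshold for $h$ using the smallest $J$ with $N\ge3$. A larger $J$ changes $z_k$ by $\cO(h^3)=o(\eps h)$, so for small $h$ it leads to the same eigenvalue, now determined up to $\cO(h^{2\delta J})$. Together with \eqref{bounds}, this proves the theorem of \cite{Sj}:

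\begin{theo}\label{ThMain}
Make the assumptions of Section \ref{SecIn}. There are $C,r_0>0$, and for every $\delta>0$ a number $h(\delta)>0$, such that the following holds when $0<h\le h(\delta)$ and $h^{1/2-\delta}<\eps<1/C$. For each $k\in\Z^2$ with $|\eta^k|\le r_0$, the operator $P_\eps$ has an algebraically simple eigenvalue
\[
\widehat z_k\sim\sum_{n=0}^\infty h^n\,\tp_n\Bigl(h\bigl(k-\frac S{2\pi h}-\frac\alpha4\bigr),\eps\Bigr).
\]
The remainder after the term $n=J$ is $\cO_{J,\delta}(h^{J+1}\eps^{-2J})$, uniformly in $k$ and $\eps$. These eigenvalues are distinct, and they include the whole spectrum of $P_\eps$ in the rectangle $|\Re z|<1/C$, $|\Im z|<\eps/C$. The coefficients are holomorphic in $\eta$ in a fixed neighborhood of $0$, and
\[
\tp_0=p(\eta_1)+i\eps\langle q\rangle(\eta)+\cO(\eps^2),\qquad\tp_n=\cO(\eps^{-2(n-1)}),\quad n\ge1.
\]
\end{theo}

\begin{thebibliography}{99}

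\bibitem{Ar} V.~I.~Arnold, {\it Mathematical methods of classical mechanics}, 2nd ed., Springer, 1989.

\bibitem{CrLi} M.~G.~Crandall, P.-L.~Lions, {\it Viscosity solutions of Hamilton--Jacobi equations}, Trans. Amer. Math. Soc. 277 (1983), 1--42.

\bibitem{DeLe} A.~Deleporte, Y.~Le Floch, {\it Regular Bohr--Sommerfeld rules for non-self-adjoint Berezin--Toeplitz operators and complex Lagrangian states}, arXiv:2504.00965.

\bibitem{GLS} F.~Golse, E.~Leichtnam, M.~Stenzel, {\it Intrinsic microlocal analysis and inversion formulae for the heat equation on compact real-analytic Riemannian manifolds}, Ann. Sci. \'Ecole Norm. Sup. 29 (1996), 669--736.

\bibitem{HiSj} M.~Hitrik, J.~Sj\"ostrand, {\it Non-selfadjoint perturbations of selfadjoint operators in 2 dimensions I}, Ann. Henri Poincar\'e 5 (2004), 1--73.

\bibitem{HiSj2} M.~Hitrik, J.~Sj\"ostrand, {\it Two minicourses on analytic microlocal analysis}, in Algebraic and Analytic Microlocal Analysis, Springer, 2018; arXiv:1508.00649.

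\bibitem{HiSjVu} M.~Hitrik, J.~Sj\"ostrand, S.~V\~u Ng\d{o}c, {\it Diophantine tori and spectral asymptotics for non-selfadjoint operators}, Amer. J. Math. 129 (2007), 105--182.

\bibitem{MeSj} A.~Melin, J.~Sj\"ostrand, {\it Bohr--Sommerfeld quantization condition for non-selfadjoint operators in dimension 2}, Ast\'erisque 284 (2003), 181--244.

\bibitem{Ro} O.~Rouby, {\it Bohr--Sommerfeld quantization conditions for non-selfadjoint perturbations of selfadjoint operators in dimension one}, arXiv:1511.06237.

\bibitem{SjAst} J.~Sj\"ostrand, {\it Singularit\'es analytiques microlocales}, Ast\'erisque 95 (1982).

\bibitem{SjDuke} J.~Sj\"ostrand, {\it Geometric bounds on the density of resonances for semiclassical problems}, Duke Math. J. 60 (1990), 1--57.

\bibitem{Sj} J.~Sj\"ostrand, {\it Perturbations of selfadjoint operators with periodic classical flow}, arXiv:math/0303023.

\bibitem{Zw} M.~Zworski, {\it Semiclassical analysis}, Graduate Studies in Mathematics 138, Amer. Math. Soc., 2012.

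\end{thebibliography}

\end{document}
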